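\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\hocr}{hocr}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\WT}{\W\Top}
\newcommand{\Wcr}{\WT_{\mathrm{cross}}}
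\newcommand{\Wex}{\WT_{n\text{-}\mathrm{exs}}}
\newcommand{\Who}{\WT_{n\text{-}\mathrm{homog}}}
\newcommand{\dev}{\Sigma_n\ltimes(\W_n\Top)}
\newcommand{\devst}{\dev_{\mathrm{stable}}}
\newcommand{\SSp}{\Sigma_n\circlearrowleft\W\mathrm{Sp}}
\newcommand{\Pml}{P_{1,\dots,1}}

\title{Polarising Goodwillie's Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Barnes and Eldred showed that the $n^{th}$ derivative is a Quillen equivalence from $n$-homogeneous functors of based spaces to a model for spectra with a $\Sigma_n$-action. The known proofs of this classification first deloop homogeneous functors and then classify the spectrum-valued ones. We give a short proof that needs neither step. When $P_{n-1}F$ is trivial, the derivative of $F$ is obtained by making $F(X_1\vee\dots\vee X_n)$ excisive in each variable. It therefore preserves homotopy colimits, and the theorem reduces to expanding $(X_1\vee\dots\vee X_n)^{\wedge n}$ as a wedge. The delooping of homogeneous functors becomes a corollary.
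\end{abstract}

\tableofcontents

\section{Introduction}

Goodwillie's calculus resolves a homotopy functor $F$ of based spaces into a tower of approximations $P_nF$, whose layers $D_nF$ are $n$-homogeneous. Much of its power comes from the classification of these layers in \cite{G3}. On finite complexes, an $n$-homogeneous functor has the form
\begin{equation}\label{eq:formula}
X\longmapsto\Omega^\infty\big((\Theta\wedge X^{\wedge n})_{h\Sigma_n}\big)
\end{equation}
for a spectrum $\Theta$ with a $\Sigma_n$-action. Barnes and Eldred \cite{BE} expressed the classification as the two Quillen equivalences of Figure \ref{fig:main}. Their main result, \cite[Theorem 6.6]{BE}, is the left hand one, whose right adjoint is the derivative.

\begin{figure}[ht]
\[
\xymatrix@C+1.3cm{
\Who \ar@<-3pt>[r]_-{\diff_n} &
\devst \ar@<-3pt>[l]_-{L} \ar@<3pt>[r]^-{\W\wedge_{\W_n}-} &
\SSp \ar@<3pt>[l]^-{\mu_n^*}
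}
\]
\caption{The classification of Barnes and Eldred}\label{fig:main}
\end{figure}

We give a simpler proof of that result, for the same adjunction and the same model structures (Theorem \ref{thm:main}). We also prove the statements that make it a classification. The left hand category does model the $n$-homogeneous functors (Proposition \ref{prop:detect} and Corollary \ref{cor:cofibrant}), the right hand pair is a Quillen equivalence (Proposition \ref{prop:mu}), and the composite is given by \eqref{eq:formula} (Theorem \ref{thm:formula}).

\subsection{Earlier proofs and context}

Goodwillie's argument has three stages. The first, \cite[Section 2]{G3}, constructs functorial deloopings of homogeneous functors, so that the target may be changed from spaces to spectra. The second, \cite[Section 3]{G3}, uses the stability of the new target to compare homogeneous functors with symmetric multilinear ones. The third, \cite[Section 5]{G3}, extracts a coefficient spectrum. Biedermann and R\"ondigs \cite{BR}, Pereira \cite{Per} and Lurie \cite[Section 6.1]{HA} follow this plan in more general settings.

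Anel, Biedermann, Finster and Joyal \cite{ABFJ1} found a conceptual replacement for the first stage. They deduce delooping from a Blakers--Massey theorem for the Goodwillie tower, which rests on their Blakers--Massey theorem for modalities in an $\infty$-topos \cite{ABFJ2}. Their recent paper \cite{ABFJ3} brings orthogonal calculus into the same framework. The earlier classification in orthogonal calculus, by Weiss \cite{Wei} and Barnes and Oman \cite{BO}, uses connectivity estimates in the stable range.

Barnes and Eldred remove symmetric multilinear functors from the statement, but their proof draws on Goodwillie's. The derived unit is referred to \cite[Theorem 3.5]{G3}. The weak equivalences are identified using the stability of $\Who$, which is a form of delooping, together with \cite[Propositions 3.4 and 5.8]{G3}. Formula \eqref{eq:formula} is recovered from Weiss's estimates.

\subsection{Shortening the classification}

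Suppose that a power series $f$ has no terms of degree less than $n$. Then
\[
f(x_1+\dots+x_n)\equiv f^{(n)}(0)\,x_1\cdots x_n \pmod{x_1^2,\dots,x_n^2}.
\]
The alternating sum that usually appears in polarisation is unnecessary, as there are no lower terms to cancel. Our proof rests on the same statement for functors. If $P_{n-1}F\simeq *$, then the $n^{th}$ cross effect of $P_nF$ is obtained by applying $P_1$ to each variable of $F(X_1\vee\dots\vee X_n)$ (Proposition \ref{prop:polar}).

This description involves only precomposition and a left adjoint, so the derivative preserves homotopy colimits of such functors. It is then enough to check the derived unit on one generator. There it is the inclusion into $(X_1\vee\dots\vee X_n)^{\wedge n}$ of the $n!$ summands with no repeated factor, and $P_1$ kills the other summands.

Delooping has one further use in the usual proof: it allows equivalences to be detected on the fibre over the basepoint. We replace this by the observation that Goodwillie's construction $T_n$, applied to a reduced functor, sees only basepoint components (Lemma \ref{lem:fibre}).

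Thus the proof of Theorem \ref{thm:main} has no delooping construction, no spectrum-valued functors and no Blakers--Massey or stable range estimates. From the calculus we quote only the existence and formal properties of $P_n$ (Theorem \ref{thm:Pn}), which are already needed to state the result. From \cite{BE} we take only the model categories occurring in the statement, as described in Section \ref{subsec:models}.

Several ingredients are old, and we include their proofs so that the whole argument is visible. Lemmas \ref{lem:cross} and \ref{lem:degree} are Goodwillie's \cite[3.3 and 6.6]{G3}. The comparison of $P_n$ with $\Pml$ on a product category comes from \cite[Section 6]{G3}, which is the closest precedent for Section \ref{sec:polar}; see also \cite[Section 6.1.3]{HA}. Bauer, Burke and Ching \cite{BBC} likewise use unreduced functors that are excisive in each variable, to describe $P_n$ in terms of jets. Lemmas \ref{lem:fibre} and \ref{lem:weiss} are analogues of results of Weiss \cite[Section 5]{Wei}, and related statements appear in \cite{ABFJ1}. Testing a unit on a generator is how Barnes and Eldred treat $\mu_n^*$. Our contribution is to show that the derivative of space-valued homogeneous functors preserves homotopy colimits and detects equivalences before any stability is known, and to deduce the classification from this.

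\subsection{Organisation}

Section \ref{sec:background} fixes notation and recalls the model categories. Section \ref{sec:detect} shows that the derivative detects equivalences of homogeneous functors, and Section \ref{sec:polar} proves the polarisation formula. The main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:spectra} we pass to spectra with a $\Sigma_n$-action and recover \eqref{eq:formula}.

\section{Functors and model structures}\label{sec:background}

Fix $n\geq1$. Let $\W$ be the topological category of finite based CW complexes and $\WT$ the category of based continuous functors from $\W$ to based spaces. These functors preserve homotopy equivalences and are \textbf{reduced}: they send a point to a point. An \textbf{equivalence} of functors is an objectwise weak homotopy equivalence. Homotopy fibres are taken over the basepoint, and homotopy limits and colimits are always meant in the derived sense.

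\subsection{Excisive approximations}

We shall test maps using functors on the cartesian powers $\W^{\times m}$. These are not assumed to be symmetric or reduced. We need no model structure for them, and regard them as objects of the $\infty$-category of functors from $\W^{\times m}$ to based spaces.

Write $\Pw(\underline k)$ for the poset of subsets of $\underline k=\{1,\dots,k\}$ and $\Pw_0(\underline k)$ for the non-empty subsets. A cube is \textbf{strongly cocartesian} if its square faces are homotopy pushouts, and \textbf{cartesian} if its initial vertex is the homotopy limit of the rest. A functor is \textbf{$k$-excisive} if it takes strongly cocartesian $(k+1)$-cubes to cartesian cubes. We abbreviate $1$-excisive to \textbf{excisive}.

For a finite set $S$, let $S*X$ be the mapping cone of the fold map $S_+\wedge X\to X$. It is $X$ when $S$ is empty and is contractible when $S$ has one element. The functor $S*-$ is the smash product with a fixed complex, so it preserves wedges and homotopy pushouts. On $\W^{\times m}$ we apply it to every coordinate. Put
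\[
T_kG(X)=\holim_{S\in\Pw_0(\underline{k+1})}G(S*X),\qquad
P_kG=\hocolim\,(G\to T_kG\to T_k^2G\to\cdots).
\]
The next result is due to Goodwillie \cite[Section 1]{G3}. See Rezk \cite{Rez} for a short proof of its key step and Lurie \cite[Section 6.1.1]{HA} for this formulation.

\begin{theorem}\label{thm:Pn}
Consider functors from $\W^{\times m}$ to based spaces, or to diagrams of based spaces. The map $G\to P_kG$ exhibits $P_k$ as left adjoint to the inclusion of the $k$-excisive functors, and $P_k$ commutes with finite homotopy limits. If $G$ is $k$-excisive, then it is $(k+1)$-excisive and $G\to T_kG$ is an equivalence.
\end{theorem}

A \textbf{$P_k$-equivalence} is a map that $P_k$ sends to an equivalence. By the theorem, these maps are closed under homotopy colimits and are $P_j$-equivalences for all $j\leq k$. We call $F$ \textbf{$n$-reduced} if $P_{n-1}F\simeq*$, and \textbf{$n$-homogeneous} if it is also $n$-excisive. Both conditions pass to homotopy fibres. The homotopy fibre $D_nF$ of $P_nF\to P_{n-1}F$ is $n$-homogeneous.

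Let $\Pml$ be the result of applying $P_1$ to each variable in turn. Applying $P_1$ to one variable preserves excision in the others, since $P_1$ is built from finite homotopy limits and a sequential homotopy colimit. So $\Pml$ is left adjoint to the inclusion of the functors that are excisive in each variable, and it commutes with finite homotopy limits. We call the maps that it inverts \textbf{multilinear equivalences}. They too are closed under homotopy colimits.

For a reduced functor $G$ of one variable, $T_1G\simeq\Omega G\Sigma$. Hence if $G$ is reduced in each of its $m$ variables, then
\begin{equation}\label{eq:lin}
\Pml G(X_1,\dots,X_m)\simeq\hocolim_k\Omega^{mk}G(X_1\wedge S^k,\dots,X_m\wedge S^k).
\end{equation}

\subsection{Cross effects}

\begin{definition}
For $F\in\WT$, put $F^{[m]}(X_1,\dots,X_m)=F(X_1\vee\dots\vee X_m)$. Collapsing summands defines an $n$-cube
\begin{equation}\label{eq:cube}
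S\longmapsto F\Big(\bigvee_{i\notin S}X_i\Big),\qquad S\subseteq\underline n,
\end{equation}
with initial vertex $F^{[n]}$. Its strict total fibre is the \textbf{cross effect} $\cre_nF\subseteq F^{[n]}$. Its total homotopy fibre is the \textbf{homotopy cross effect} $\hocr_nF$.
\end{definition}

By the Yoneda lemma, $\cre_nF(X_1,\dots,X_n)=\Nat(\bigwedge_i\W(X_i,-),F)$.

\begin{lemma}\label{lem:cross}
If $F$ is $(n-1)$-excisive, then $\hocr_nF\simeq*$. If $F$ is $n$-excisive, then $\hocr_nF$ is reduced and excisive in each variable.
\end{lemma}

\begin{proof}
The cube of wedges in \eqref{eq:cube} is strongly cocartesian, which gives the first claim. For the second, fix $X_2,\dots,X_n$ and let $G(X_1)$ be the total homotopy fibre of the face of \eqref{eq:cube} on which $1\notin S$. If $X_1$ runs over a homotopy pushout square, the wedges on this face form a strongly cocartesian $(n+1)$-cube. Its image under $F$ is cartesian, so $G$ is excisive. Finally, $\hocr_nF$ is the homotopy fibre of $G(X_1)\to G(*)$.
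\end{proof}

\subsection{The model categories}\label{subsec:models}

We recall the categories of Figure \ref{fig:main} from Barnes and Eldred \cite[Sections 3 and 4]{BE}. The category $\W_n$ has the objects of $\W$ and morphism spaces $\W(A,B)^{\wedge n}$, on which $\Sigma_n$ permutes the factors. An object $E$ of $\dev$ is a based continuous functor on $\W_n$ with $\Sigma_n$-actions on its values, such that the maps $E(A)\wedge\W_n(A,B)\to E(B)$ are equivariant. Morphisms are equivariant natural transformations. Define
\[
\diff_nF(A)=\Nat(\W_n(A,-),F)=\cre_nF(A,\dots,A),\qquad LE(A)=E(A)/\Sigma_n,
\]
where a map $f$ of $\W$ acts on $LE$ through $f\wedge\dots\wedge f\in\W_n$. By the Yoneda lemma $L$ is left adjoint to $\diff_n$, and the unit sends $y\in E(A)$ to the transformation $g\mapsto[E(g)y]$. The functor $L$ is written $(-)/\Sigma_n\circ\text{map-diag}^*$ in \cite{BE}.

In the following list, $i$ runs over the generating (acyclic) cofibrations of based spaces.
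\begin{itemize}
\item $\Wcr$ has the objectwise weak equivalences. Its generating (acyclic) cofibrations are the pushout products $\phi\,\square\,i$, where $\phi$ is the inclusion of the fat wedge in $\prod_{l=1}^m\W(X_l,-)$ for some $m\geq1$ and $X_l\in\W$.
\item $\Wex$ is its left Bousfield localisation with weak equivalences the $P_n$-equivalences. The fibrant objects are the $n$-excisive functors that are fibrant in $\Wcr$. We write $F\to\widehat F$ for functorial fibrant replacement, so that $\widehat F\simeq P_nF$.
\item $\Who$ is the right Bousfield localisation of $\Wex$ at the functors $\W(A,-)^{\wedge n}$. It has the same fibrations, and $f$ is a weak equivalence when $\diff_n\widehat f$ is an equivalence.
\item $\devst$ is a left Bousfield localisation of the projective model structure, which is generated by the maps $\W_n(A,-)\wedge(\Sigma_n)_+\wedge i$. An object $E$ is fibrant when the maps $E(A)\to\Omega^nE(A\wedge S^1)$ are weak homotopy equivalences. The weak equivalences, called \textbf{stable equivalences}, are the maps inducing isomorphisms on the groups $n\pi_pE=\colim_k\pi_{p+nk}E(S^k)$ for $p\in\mathbb Z$.
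\item $\SSp$ is the category of $\Sigma_n$-objects in $\WT$, again with a left Bousfield localisation of the projective model structure. An object $\Theta$ is fibrant when the maps $\Theta(A)\to\Omega\Theta(A\wedge S^1)$ are weak homotopy equivalences. The weak equivalences are the $\pi_*$-isomorphisms of the underlying spectra $\{\Theta(S^k)\}$.
\end{itemize}

If $F$ is fibrant in $\Wcr$, then the maps $\Nat(\phi,F)$ are Serre fibrations. These are the matching maps of the cube \eqref{eq:cube}, so $\cre_nF\to\hocr_nF$ is an equivalence.

We use three standard facts about model categories.
\begin{itemize}
\item[(Q1)] An adjunction is a Quillen pair if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects (Dugger \cite[Corollary A.2]{Dug}).
\item[(Q2)] A left Bousfield localisation does not change the fibrations or weak equivalences between its fibrant objects. A right Bousfield localisation does not change the cofibrations between its cofibrant objects, nor the maps out of them in the homotopy category, and these objects are closed under the homotopy colimits of the original structure (Hirschhorn \cite[Chapters 3 and 5]{Hir}).
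\item[(Q3)] A Quillen pair is a Quillen equivalence if the derived unit is a weak equivalence at each cofibrant object and the right adjoint reflects weak equivalences between fibrant objects (Hovey \cite[Corollary 1.3.16]{Hov}).
\end{itemize}
In each of the five model categories, the homotopy colimit of a diagram of cofibrant objects may therefore be formed objectwise.

\subsection{Stable equivalences in several variables}

An object of $\dev$ determines a functor of $n$ variables.

\begin{definition}
Let $X=X_1\vee\dots\vee X_n$ and let $e_i\colon X\to X$ collapse all summands except $X_i$. Then $e=e_1\wedge\dots\wedge e_n\in\W_n(X,X)$ is idempotent. For $E\in\dev$, define $\widetilde E(X_1,\dots,X_n)\subseteq E(X)$ to be the image of $E(e)$.
\end{definition}

The functor $\widetilde E$ is a natural retract of $E(X_1\vee\dots\vee X_n)$, so $E\mapsto\widetilde E$ preserves objectwise equivalences and homotopy colimits. If some $X_i$ is a point then $e$ is the basepoint, so $\widetilde E$ is reduced in each variable. If every $X_i$ equals $A$, the inclusions and projections of the summands split $e$ through the object $A$ of $\W_n$. Hence $\widetilde E(A,\dots,A)\cong E(A)$, with $(f_1,\dots,f_n)$ acting as $E(f_1\wedge\dots\wedge f_n)$. Applying the definition to the derivative gives
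\[
\widetilde{\diff_nF}=\cre_nF.
\]

\begin{lemma}\label{lem:stable}
A map $f$ in $\dev$ is a stable equivalence if and only if $\widetilde f$ is a multilinear equivalence.
\end{lemma}

\begin{proof}
By \eqref{eq:lin}, $\pi_p\Pml\widetilde E(S^k,\dots,S^k)\cong n\pi_{p-nk}E$ for $p,k\geq0$. The functor $\Pml\widetilde E$ is reduced and excisive in each variable. So its values are loop spaces, and their homotopy groups extend to a homology theory in each variable. By induction over cells, one variable at a time, a map of such functors is an equivalence exactly when it is one at all the tuples $(S^k,\dots,S^k)$.
\end{proof}

\section{The derivative detects equivalences}\label{sec:detect}

Here we show that $\Who$ models the $n$-homogeneous functors. The first lemma deals with path components, and the second relates the derivative to $T_{n-1}$.

\begin{lemma}\label{lem:fibre}
A map $f\colon F\to G$ of reduced $n$-excisive functors is an equivalence if its homotopy fibre is objectwise weakly contractible.
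\end{lemma}

\begin{proof}
Let $F^0(X)$ be the basepoint component of $F(X)$. The long exact sequence of homotopy groups shows that $F^0\to G^0$ is an equivalence. Consider a point of $T_nF(X)=\holim_SF(S*X)$. For $s\in S$, its coordinate at $S$ is joined by a path to the image of the contractible space $F(\{s\}*X)$, and so lies in $F^0(S*X)$. Thus $T_nF^0\simeq T_nF$, and likewise for $G$. So $T_nf$ is an equivalence. As $F$ and $G$ are $n$-excisive, so is $f$.
\end{proof}

\begin{lemma}\label{lem:weiss}
If $F$ is $n$-excisive, then the homotopy fibre of $F(X)\to T_{n-1}F(X)$ is weakly equivalent to $\hocr_nF(X,\dots,X)$.
\end{lemma}

\begin{proof}
Consider $n+1$ maps out of $\underline n_+\wedge X$: the $n$ maps that attach a cone to one summand, and the fold map to $X$. Their pushouts form a strongly cocartesian $(n+1)$-cube. In the direction of the fold map, it is a map of $n$-cubes
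\[
\bigvee_{i\in S}CX\vee\bigvee_{i\notin S}X\longrightarrow S*X,\qquad S\subseteq\underline n.
\]
Since $F$ makes the $(n+1)$-cube cartesian, the images of the two $n$-cubes have weakly equivalent total homotopy fibres. These are the two spaces in the statement.
\end{proof}

\begin{proposition}\label{prop:detect}
A map $f$ is a weak equivalence of $\Who$ if and only if $D_nf$ is an equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cross}, $\hocr_nP_{n-1}F\simeq*$, so $\hocr_nD_nF\simeq\hocr_nP_nF$. It therefore suffices to show that a map $g$ of $n$-homogeneous functors is an equivalence if $\hocr_ng(X,\dots,X)$ is a weak equivalence for all $X$.

The homotopy fibre $H$ of $g$ is $n$-homogeneous and has $\hocr_nH(X,\dots,X)\simeq*$. The functor $T_{n-1}H$ is reduced and $n$-excisive, because each $H(S*-)$ is. By Lemmas \ref{lem:weiss} and \ref{lem:fibre}, the map $H\to T_{n-1}H$ is an equivalence. By naturality, so are all the maps in the sequence defining $P_{n-1}H$. Hence $H\simeq P_{n-1}H\simeq*$, and Lemma \ref{lem:fibre} shows that $g$ is an equivalence.
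\end{proof}

\begin{corollary}\label{cor:cofibrant}
Cofibrant objects of $\Who$ are $n$-reduced. Up to objectwise equivalence, the cofibrant and fibrant objects are exactly the $n$-homogeneous functors.
\end{corollary}

\begin{proof}
Let $F$ be cofibrant. By Lemma \ref{lem:cross}, $P_{n-1}F$ is weakly trivial in $\Who$. By (Q2), the map $F\to P_{n-1}F$ is then zero in the homotopy category of $\Wex$. The functor $P_{n-1}$ inverts $P_n$-equivalences, so it sends this map to one that is both null and an equivalence. Thus $P_{n-1}F\simeq*$.

It follows that cofibrant and fibrant objects are $n$-homogeneous. Conversely, an $n$-homogeneous functor is objectwise equivalent to its cofibrant and fibrant replacement, by Proposition \ref{prop:detect}.
\end{proof}

\section{The derivative as a polarisation}\label{sec:polar}

We now compare $\cre_n\widehat F$ with $F^{[n]}$. The first lemma corresponds to the fact that a polynomial of degree at most one in each of $m$ variables has total degree at most $m$.

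\begin{lemma}\label{lem:degree}
A functor $G$ on $\W^{\times m}$ that is excisive in each variable is $m$-excisive.
\end{lemma}

\begin{proof}
Let $\X=(\X_1,\dots,\X_m)$ be a strongly cocartesian $(m+1)$-cube in $\W^{\times m}$. Let $Q\subseteq\Pw(\underline{m+1})$ consist of the subsets that omit at most one element. An excisive functor takes $\X_i$ to a cube whose square faces are homotopy pullbacks. The value of such a cube at $S$ is the homotopy limit of its values at the members of $Q$ containing $S$. Using this in each variable gives
\[
G(\X(S))\simeq\holim_{\substack{(U_1,\dots,U_m)\in Q^m\\ S\subseteq U_1\cap\dots\cap U_m}}G\big(\X_1(U_1),\dots,\X_m(U_m)\big).
\]
Thus $G\circ\X$ is a homotopy right Kan extension along the intersection map $Q^m\to\Pw(\underline{m+1})$. An intersection of $m$ members of $Q$ is non-empty, so this map factors through $\Pw_0(\underline{m+1})$. Kan extensions compose, so $G\circ\X$ is right Kan extended from $\Pw_0(\underline{m+1})$. That is, it is cartesian.
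\end{proof}

\begin{lemma}\label{lem:wedge}
If $f$ is a $P_m$-equivalence in $\WT$, then $f^{[m]}$ is a multilinear equivalence.
\end{lemma}

\begin{proof}
Since $S*-$ preserves wedges, $P_m(f^{[m]})\simeq(P_mf)^{[m]}$, which is an equivalence. So $f^{[m]}$ induces an equivalence on spaces of maps into any $m$-excisive functor. By Lemma \ref{lem:degree}, this includes every functor that is excisive in each variable.
\end{proof}

\begin{proposition}\label{prop:polar}
If $F\in\WT$ is $n$-reduced, then both of the natural maps
\[
\cre_n\widehat F\longrightarrow\widehat F^{[n]}\longleftarrow F^{[n]}
\]
are multilinear equivalences. In particular, $\cre_n\widehat F\simeq\Pml(F^{[n]})$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:wedge} applies to the right hand map. For the left hand map, recall that $\cre_n\widehat F$ is the total homotopy fibre of the cube \eqref{eq:cube} for $\widehat F$. The vertex at $S=\underline n$ is a point. At any other non-empty $S$, the vertex is constant in the variables of $S$ and equals $\widehat F^{[m]}$ in the remaining $m<n$ variables. As $\widehat F\to*$ is a $P_m$-equivalence, Lemma \ref{lem:wedge} shows that $\Pml$ makes this vertex contractible. So only the initial vertex survives. Since $\Pml$ commutes with total homotopy fibres, the left hand map is a multilinear equivalence.

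The last claim follows because $\cre_n\widehat F$ is excisive in each variable, by Lemma \ref{lem:cross}.
\end{proof}

\begin{example}
The hypothesis is needed. For $F=\Omega^\infty\Sigma^\infty$ and $n=2$, the homotopy cross effect is trivial, whereas $\Pml(F^{[2]})\simeq F(X_1)\times F(X_2)$.
\end{example}

\section{The derivative classifies homogeneous functors}\label{sec:main}

In this section we prove the main theorem. We first show that $\diff_n$ is a right Quillen functor whose derived functor preserves homotopy colimits, and then compute the unit on a generator.

\subsection{The Quillen pair}

\begin{lemma}\label{lem:quillen}
The adjunction $(L,\diff_n)$ is a Quillen pair between $\devst$ and $\Who$.
\end{lemma}

\begin{proof}
The functor $L$ sends $\W_n(A,-)\wedge(\Sigma_n)_+\wedge i$ to $\W(A,-)^{\wedge n}\wedge i$, which is a cobase change of a map $\phi\,\square\,i$. So $L$ is left Quillen from the projective structure to $\Wcr$. The source and target of $\W(A,-)^{\wedge n}\wedge i$ are cofibrant in $\Who$, being homotopy colimits of a localising object. By (Q2), $L$ takes cofibrations to cofibrations of $\Who$.

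A fibration between fibrant objects of $\Who$ is a fibration of $\Wcr$, so $\diff_n$ takes it to an objectwise fibration. The source and target of the latter are stably fibrant by Lemma \ref{lem:cross}, so it is a stable fibration by (Q2). Now apply (Q1).
\end{proof}

\begin{proposition}\label{prop:colim}
The right derived functor of $\diff_n\colon\Who\to\devst$ preserves homotopy colimits.
\end{proposition}

\begin{proof}
Let $F$ be the homotopy colimit of a diagram of cofibrant objects $F_\alpha$. All these functors are $n$-reduced by Corollary \ref{cor:cofibrant}. By Lemma \ref{lem:stable}, we must show that
\[
\hocolim_\alpha\cre_n\widehat{F_\alpha}\longrightarrow\cre_n\widehat F
\]
is a multilinear equivalence. Multilinear equivalences are closed under homotopy colimits, so Proposition \ref{prop:polar} allows us to replace this map by $\hocolim_\alpha F_\alpha^{[n]}\to F^{[n]}$. That map is an objectwise equivalence.
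\end{proof}

\subsection{The unit on a generator}

Let $E_0=(\Sigma_n)_+\wedge\W_n(S^0,-)$, so that $E_0(A)=(\Sigma_n)_+\wedge A^{\wedge n}$ with the diagonal action. This cofibrant object corepresents evaluation at $S^0$.

\begin{lemma}\label{lem:generator}
Consider a Quillen pair whose left adjoint has domain $\devst$. It is a Quillen equivalence provided that
\begin{enumerate}
\item the right adjoint reflects weak equivalences between fibrant objects,
\item the derived right adjoint preserves homotopy colimits, and
\item the derived unit is a stable equivalence at $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the permutation representation of $\Sigma_n$ as $\mathbb R\oplus V$. For fibrant $E$, the structure maps give an equivalence $E\to\Omega\,\Omega^VE(-\wedge S^1)$. So $\Omega$ is invertible on the homotopy category of $\devst$, which is therefore triangulated. We have $[\Sigma^pE_0,E]\cong n\pi_pE$. These groups detect stable equivalences and commute with filtered homotopy colimits, so $E_0$ is a compact generator. Hence the only triangulated subcategory that contains $E_0$ and is closed under coproducts is the whole category (Schwede and Shipley \cite[Lemma 2.2.1]{SS}).

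By (2), the derived unit is a transformation between functors that preserve homotopy colimits, and hence also desuspensions. The objects at which it is a stable equivalence thus form a triangulated subcategory closed under coproducts. This contains $E_0$ by (3), and (Q3) completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq1$, the adjunction
\[
L\colon\devst\rightleftarrows\Who\colon\diff_n
\]
is a Quillen equivalence.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:generator}. A stable equivalence between fibrant objects is an objectwise equivalence, so (1) holds by the definition of $\Who$. Condition (2) is Proposition \ref{prop:colim}.

For (3), let $F=LE_0$, so that $F(A)=A^{\wedge n}$. It is cofibrant and hence $n$-reduced. Let $\eta\colon E_0\to\diff_n\widehat F$ be the derived unit. The formula for the unit gives a commutative square
\[
\xymatrix{
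\widetilde{E_0}\ar[r]^-{\widetilde\eta}\ar[d]_-{\theta} & \cre_n\widehat F\ar[d]\\
F^{[n]}\ar[r] & \widehat F^{[n]}
}
\]
in which $\theta$ is the composite $\widetilde{E_0}(X_1,\dots,X_n)\subseteq E_0(X)\to E_0(X)/\Sigma_n$, for $X=X_1\vee\dots\vee X_n$. The lower and right hand maps are multilinear equivalences by Proposition \ref{prop:polar}. By Lemma \ref{lem:stable}, it remains to show that $\theta$ is one. Explicitly, $\theta$ is the map
\[
(\Sigma_n)_+\wedge X_1\wedge\dots\wedge X_n\longrightarrow(X_1\vee\dots\vee X_n)^{\wedge n}
=\bigvee_{\alpha\colon\underline n\to\underline n}X_{\alpha(1)}\wedge\dots\wedge X_{\alpha(n)}
\]
that includes the summands for which $\alpha$ is a bijection.

Every other summand has the form $X_i^{\wedge d}\wedge Y$ for some $i$, where $d\geq2$ and $Y$ does not depend on $X_i$. Applying $P_1$ in the variable $X_i$ gives
\[
\hocolim_k\Omega^k\big(S^{dk}\wedge X_i^{\wedge d}\wedge Y\big).
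\]
This is weakly contractible, because its $k^{th}$ term is $(k-1)$-connected. So the map from a point to each of these summands is a multilinear equivalence. Therefore $\theta$ is a wedge of multilinear equivalences, and is one itself.
\end{proof}

\section{Comparison with spectra}\label{sec:spectra}

We finish with the right hand side of Figure \ref{fig:main} and with Goodwillie's formula. For $\Theta\in\SSp$, put $(\mu_n^*\Theta)(A)=\Theta(A^{\wedge n})$, where $\Sigma_n$ acts on $\Theta$ and on $A^{\wedge n}$ simultaneously. The functor $\mu_n^*$ has a left adjoint $\W\wedge_{\W_n}-$, given by Kan extension. The next argument is that of Barnes and Eldred \cite[Proposition 5.4]{BE}.

\begin{proposition}\label{prop:mu}
The adjunction $(\W\wedge_{\W_n}-,\mu_n^*)$ is a Quillen equivalence between $\devst$ and $\SSp$.
\end{proposition}

\begin{proof}
The functor $\mu_n^*$ preserves objectwise fibrations, objectwise acyclic fibrations and fibrant objects, so it is right Quillen by (Q1) and (Q2). By cofinality $n\pi_*(\mu_n^*\Theta)\cong\pi_*\Theta$, so it preserves and reflects all weak equivalences. It preserves homotopy colimits, as these are formed objectwise. By corepresentability, the left adjoint takes $E_0$ to $(\Sigma_n)_+\wedge\W(S^0,-)$, and the unit at $E_0$ is the identity of $(\Sigma_n)_+\wedge A^{\wedge n}$. Lemma \ref{lem:generator} now applies.
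\end{proof}

\begin{theorem}\label{thm:formula}
Under the equivalences of Figure \ref{fig:main}, a spectrum $\Theta$ with a $\Sigma_n$-action corresponds to the functor
\[
H_\Theta(X)=\Omega^\infty\big((\Theta\wedge X^{\wedge n})_{h\Sigma_n}\big),
\]
and this functor is $n$-homogeneous.
\end{theorem}

\begin{proof}
The assembly map of spectra $\{\Theta(S^k)\wedge Y\}\to\{\Theta(S^k\wedge Y)\}$ is a $\pi_*$-isomorphism. Indeed, both sides define homology theories in $Y$, the second because $P_1\Theta$ is excisive, and they agree at $S^0$. So for fibrant $\Theta$ we have $\Theta(Y)\simeq\Omega^\infty(\Theta\wedge Y)$, naturally in $\Theta$ and $Y$. Cofibrant objects of $\dev$ are built from free cells, so the derived functor of $L$ takes objectwise homotopy orbits. The derived composite $\Phi$ of $\mu_n^*$ and $L$ is therefore
\[
\Phi(\Theta)(X)=\big(\Omega^\infty(\Theta\wedge X^{\wedge n})\big)_{h\Sigma_n}.
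\]
Its values are $n$-reduced by Corollary \ref{cor:cofibrant}.

By Theorem \ref{thm:main} and Proposition \ref{prop:mu}, $\Phi$ is an equivalence of homotopy theories, so it commutes with loops. Loops in $\Who$ are computed objectwise, since $P_n$ commutes with $\Omega$. Thus the canonical map $\Phi(\Theta)\to\Omega\Phi(\Sigma\Theta)$ is a weak equivalence of $\Who$ between $n$-reduced functors. It is a $P_n$-equivalence by Proposition \ref{prop:detect}, and hence so is
\[
\Phi(\Theta)\longrightarrow\hocolim_k\Omega^k\Phi(\Sigma^k\Theta).
\]
Homotopy orbits of spectra are formed levelwise, so the target is $H_\Theta$. In particular $H_\Theta$ is $n$-reduced.

By Lemma \ref{lem:degree}, each functor $X\mapsto\Omega^\infty(\Sigma^k\Theta\wedge X^{\wedge n})$ is $n$-excisive. So $X\mapsto\Theta\wedge X^{\wedge n}$ takes strongly cocartesian $(n+1)$-cubes to cartesian cubes of spectra. A cube of spectra is cartesian exactly when it is cocartesian, so homotopy orbits preserve such cubes. Hence $H_\Theta$ is $n$-excisive.
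\end{proof}

We can now recover, for the functors considered here, the theorem with which the usual proof begins.

\begin{corollary}
The model category $\Who$ is stable. Every $n$-homogeneous functor in $\WT$ is objectwise equivalent to some $H_\Theta$, and so has the $n$-homogeneous deloopings $H_{\Sigma^k\Theta}$.
\end{corollary}

\begin{proof}
Stability is invariant under Quillen equivalence. The second claim follows from Theorem \ref{thm:formula} and Proposition \ref{prop:detect}.
\end{proof}

\begin{remark}
The comparison with symmetric multilinear functors in \cite[Theorem 7.3]{BE} follows from Lemma \ref{lem:stable} alone. Symmetric functors are the functors on the wreath product category of \cite[Definition 7.2]{BE}, and objects of $\dev$ are the functors on its full subcategory of constant tuples. Each tuple $(X_1,\dots,X_n)$ is a retract of the constant tuple at $X_1\vee\dots\vee X_n$. Restriction is therefore an equivalence of categories, with inverse $E\mapsto\widetilde E$. It matches the objectwise acyclic fibrations, and by Lemma \ref{lem:stable} it matches the weak equivalences. So it identifies the two model structures.
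\end{remark}

\end{document}
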